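# Greiner's heat kernel on the CR sphere from Poisson's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Greiner's formula for the heat kernel of the CR sub-Laplacian on $S^{2n+1}$. We integrate the Poisson kernel of the Euclidean ball against a Gaussian in two variables. Its series expansion gives the heat kernel, and its closed form gives Greiner's expression by Cauchy's integral formula. The proof uses no previously known heat kernel and no orthogonal polynomials. It never checks the heat equation or the initial condition on the integral.

## 1. The theorem

Let $n\ge1$, and let $S\subset\mathbb C^{n+1}$ be the unit sphere, with surface measure of total mass $|S|=2\pi^{n+1}/n!$. Let $\Delta$ be its Laplace–Beltrami operator and $T$ the generator of the rotations $z\mapsto e^{i\alpha}z$. The CR sub-Laplacian is
$$\Delta_C=-\tfrac12\sum_{j=1}^{2n}X_j^*X_j=\tfrac12(\Delta-T^2),$$
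where $X_1,\dots,X_{2n},T$ is a local orthonormal frame. This is the normalisation of [G]. Let $P_t(z,w)$ be its heat kernel.

Fix $t>0$. For $z,w\in S$ write
$$\zeta=z\cdot\bar w=\cos\vartheta\,e^{i\varphi},\qquad 0\le\vartheta\le\pi/2,\quad|\varphi|\le\pi,$$
and put
$$x=x(u)=\tfrac12(e^u\zeta+e^{-u}\bar\zeta)=\cos\vartheta\cosh(u+i\varphi).$$
Choose $\kappa=\kappa(u)$ with $\cosh\kappa=x$ and $0\le\operatorname{Im}\kappa\le\pi$, taking $\operatorname{Re}\kappa\ge0$ if there is a choice. With
$$D=\frac1{\sinh s}\frac{d}{ds}=\frac{d}{d(\cosh s)},$$
define $J$, the amplitude $V_n$, and the integrands $I_k$ by
$$J(s)=(tD)^ne^{s^2/2t}=e^{s^2/2t}\,V_n(s,t),$$
$$I_k(u)=e^{-u^2/2t}J(\kappa+2\pi ik)=e^{-\frac{u^2-(\kappa+2\pi ik)^2}{2t}}\,V_n(\kappa+2\pi ik,t).$$
Since $J$ is even, another choice of $\kappa$ only permutes the $I_k$. They are defined whenever $x\ne\pm1$, which excludes at most two real values of $u$. Finally, put $c_t=e^{n^2t/2}(2\pi t)^{-n-1}$.

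**Theorem.**

**(a)** *For all $z,w\in S$,*
$$P_t(z,w)=c_t\int_{\mathbb R}\sum_{k\in\mathbb Z}I_k(u)\,du,$$
*and the integral converges absolutely.*

**(b)** *If $\zeta\notin\mathbb R\setminus\{0\}$, or if $n=1$ and $\vartheta>0$, then*
$$P_t(z,w)=c_t\sum_{k\in\mathbb Z}\int_{\mathbb R}I_k(u)\,du,\tag{1}$$
*with absolute convergence. With the terms paired, this holds at every point. Precisely, for $0<\delta<\pi/2$,*
$$P_t=c_t\Big(\int_{\mathbb R}I_0\,du+\sum_{k\ge1}\int_{\mathbb R}(I_k+I_{-k})\,du\Big)\qquad(|\varphi|\le\pi-\delta),\tag{2}$$
$$P_t=c_t\sum_{k\ge0}\int_{\mathbb R}(I_k+I_{-k-1})\,du\qquad(\delta\le|\varphi|\le\pi),\tag{3}$$
*with absolute and uniform convergence in $(\vartheta,\varphi)$.*

**(c)** *Let $V(s)=s/\sinh s$ and $L_n=-\frac12\partial_s^2-n\coth s\,\partial_s-\frac{n^2}2$. Then*
$$V_n(s,t)=V(s)^n\sum_{\ell=0}^{n-1}W_\ell(s)\,t^\ell,$$
*where $W_0=1$ and*
$$W_\ell(s)=\frac1{s^\ell}\int_0^s r^{\ell-1}\,V(r)^{-n}\,L_n(V^nW_{\ell-1})(r)\,dr\qquad(\ell\ge1).$$
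*The path of integration is any path avoiding $\pi i\mathbb Z\setminus\{0\}$.*

Formula (1) together with (c) is the main theorem of [G], stated there as (1.13)–(1.16) and as Theorem 4.23. Our $L_n$ is Greiner's $\mathcal L_S-n^2/2$. Formulas (2) and (3) are his refinement, Theorem 4.95.

Theorem 4.23 excludes only the point $(\vartheta,\varphi)=(0,\pi)$. However, the hypothesis for (1) above is exactly the condition that all its integrals exist, as we show at the end of §4. At the other points his formula must be read as (2) or (3). The later results of [G], on geodesics and small-time asymptotics, are not the subject of this note.

## 2. Earlier proofs and what is new

**Greiner** [G, §4] finds the formula by Hamilton–Jacobi theory and rewrites it as a double integral. He verifies the heat equation, computes the total mass, and proves decay away from the pole by a long sequence of contour estimates.

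**Baudoin and Bonnefont** [BB] for $n=1$, and **Baudoin and Wang** [BW, Proposition 3.2] for all $n$, proved a formula equivalent to (a). Theirs is the simplest earlier proof that I know; see also [B, §3.2] and [BDW]. Guided by the commutation of $\Delta$ and $T$, they write the kernel as a Gaussian integral of the analytically continued Riemannian heat kernel. Their proof has four ingredients:

1. the radial part of the sub-Laplacian in cylindrical coordinates;
2. the closed formula for the Riemannian heat kernel of $S^{2n+1}$, which is quoted;
3. a verification of the heat equation under the integral sign;
4. a verification of the initial condition.

Steps 3 and 4 also need a convergence argument, which is not written out in [BW]. It is not automatic, because at $\vartheta=0$ the growth of the continued kernel cancels the Gaussian.

**Bauer, Han and Yang** [BHY] recently carried out the commutation argument on compact Lie groups. They use the holomorphically continued heat kernel of the group and Hall's inversion theorem.

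**What is new** is the proof of (a) in §3. It replaces all four ingredients by one identity, Poisson's formula (7), which is integrated once in each of its two variables. Convergence follows from Tonelli's theorem, because the coefficients that arise are positive. Parts (b) and (c) go beyond the statement in [BW], and a proof of Greiner's theorem by that route would need them too. We obtain them from one pointwise bound (§4) and one commutation relation (§5).

**Borrowed ideas.** The Gaussian in $u$ is the device of [BB, BW]. Using the Poisson kernel at a complex radius to compute functions of the Riemannian Laplacian is classical [T, Ch. 8]; see also [O]. The related kernel $(\cosh s-x)^{-n}$ occurs in [G, (4.40)] in a formula to be verified, and in [BW] as a consequence of the heat kernel formula. The commutation relation in §5 is the classical recurrence in the dimension [G, YZ].

## 3. Proof of (a)

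### Standard facts

Let $H_{p,q}$ be the space of harmonic polynomials on $\mathbb C^{n+1}$ that are homogeneous of degree $p$ in $z$ and of degree $q$ in $\bar z$. We use two textbook facts; see [R, §12.2] and [SW, Chs. II, IV].

* $L^2(S)$ is the orthogonal sum of the $H_{p,q}$. On $H_{p,q}$ we have $\Delta=-(p+q)(p+q+2n)$ and $T=i(p-q)$.
* Poisson's formula: for a harmonic polynomial $h$ and $|y|<1$,
$$h(y)=\frac1{|S|}\int_S\frac{1-|y|^2}{|y-w|^{2n+2}}\,h(w)\,dS(w).$$

Thus $-\Delta_C$ acts on $H_{p,q}$ by the scalar
$$\lambda_{p,q}=\tfrac12\big[(p+q+n)^2-(p-q)^2-n^2\big]=2pq+n(p+q).\tag{4}$$
Let $Z_{p,q}(z,w)$ be the kernel of the orthogonal projection onto $H_{p,q}$. We need no formula for it. By Cauchy–Schwarz and unitary invariance, $|Z_{p,q}|\le\dim H_{p,q}/|S|$, which grows polynomially in $p+q$. So the heat kernel, that is, the kernel of $e^{t\Delta_C}$, is the absolutely convergent series
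$$P_t=\sum_{p,q\ge0}e^{-t\lambda_{p,q}}Z_{p,q}.\tag{5}$$

### Step 1. Poisson's formula in two variables

For $c\ge0$, the set $E_c=\{\cosh s:|\operatorname{Re}s|\le c\}$ is the filled ellipse centred at $0$ with semi-axes $\cosh c$ and $\sinh c$. Since $0\le\cos\vartheta\le1$,
$$x(u)\in E_{|\operatorname{Re}u|}\qquad(u\in\mathbb C).\tag{6}$$
We claim that, for $\operatorname{Re}s>|\operatorname{Re}u|$,
$$\boxed{\ \frac{n!\,\sinh s}{(\cosh s-x(u))^{n+1}}=(2\pi)^{n+1}\sum_{p,q}e^{-(p+q+n)s+(p-q)u}\,Z_{p,q}(z,w).\ }\tag{7}$$

For $a\in\mathbb C$ with $|a|<1$ we have
$$\frac{n!}{2\pi^{n+1}}\,\frac{1-|a|^2}{|az-w|^{2n+2}}=\sum_{p,q}a^p\bar a^qZ_{p,q}(z,w),$$
because both sides, integrated against $h\in H_{p,q}$, give $h(az)=a^p\bar a^qh(z)$. Take $a=e^{-s+u}$ with $s>0$ and $u$ purely imaginary. Then
$$1-|a|^2=2e^{-s}\sinh s,\qquad|az-w|^2=2e^{-s}(\cosh s-x(u)),$$
which gives (7) for these $s,u$. Both sides of (7) are holomorphic on the convex domain $\operatorname{Re}s>|\operatorname{Re}u|$, the left side by (6). The identity theorem, applied in each variable, proves the claim.

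### Step 2. Integrate in $s$

The entire function $\sum_ke^{(s+2\pi ik)^2/2t}$ is even and $2\pi i$-periodic, so it equals $\Theta(\cosh s)$ for some function $\Theta$. This $\Theta$ is holomorphic away from $\pm1$ and bounded near $\pm1$, hence entire. Termwise differentiation gives
$$\sum_kI_k(u)=t^ne^{-u^2/2t}\,\Theta^{(n)}(x(u)).\tag{8}$$

Fix a real $u$ and $c>|u|$. Multiply (7) by $e^{s^2/2t}$ and integrate upwards along the line $\operatorname{Re}s=c$.

The left side of (7) is $2\pi i$-periodic, so we may fold the line onto one period. Over one period, $\xi=\cosh s$ runs once counterclockwise around $\partial E_c$, and $d\xi=\sinh s\,ds$. By (6) and Cauchy's formula, the left side gives
$$n!\oint_{\partial E_c}\frac{\Theta(\xi)\,d\xi}{(\xi-x)^{n+1}}=2\pi i\,\Theta^{(n)}(x).$$
The series on the right converges uniformly on the line, and $\int e^{s^2/2t-Ns}\,ds=i\sqrt{2\pi t}\,e^{-N^2t/2}$. Hence
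$$\Theta^{(n)}(x(u))=(2\pi)^n\sqrt{2\pi t}\,\sum_{p,q}e^{-(p+q+n)^2t/2+(p-q)u}\,Z_{p,q}.\tag{9}$$

### Step 3. Integrate in $u$

Multiply (9) by $t^ne^{-u^2/2t}$ and use $\int_{\mathbb R}e^{-u^2/2t+ju}\,du=\sqrt{2\pi t}\,e^{j^2t/2}$. By (8), (4) and (5),
$$\int_{\mathbb R}\sum_kI_k\,du=(2\pi t)^{n+1}e^{-n^2t/2}\sum_{p,q}e^{-t\lambda_{p,q}}Z_{p,q}=c_t^{-1}P_t.$$
The coefficients of the $Z_{p,q}$ in (9) are positive, and (5) converges absolutely. Tonelli's theorem therefore gives absolute convergence and justifies the termwise integration. This proves (a). ∎

The proof also explains the shape of the formula. The action $u^2-\kappa^2$ comes from the difference of squares in (4), and the points $\pm(\kappa+2\pi ik)$ are the poles of the Poisson kernel in (7).

## 4. Proof of (b)

We must exchange the sum and the integral in (a). Constants $C$ depend only on $n$, $t$ and $\delta$.

**One bound.** Put $\sigma=|\operatorname{Re}\kappa|$ and $\rho=1+|\sinh\kappa|^{-1}$. From $|\cosh\kappa|\le1+|\sinh\kappa|$ and $e^\sigma\le|\cosh\kappa|+|\sinh\kappa|$ we get
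$$|\coth\kappa|\le\rho,\qquad|\sinh\kappa|^{-1}\le2\rho e^{-\sigma}.$$
We have $V_1=s/\sinh s$ and $V_{n+1}=(sV_n+t\partial_sV_n)/\sinh s$. By induction, $(\sinh s)^nV_n$ is a polynomial of degree at most $n$ in $s$ and at most $n-1$ in $\coth s$. So, for any $\kappa$ with $|\operatorname{Im}\kappa|\le2\pi$ and for $s=\kappa+2\pi ik$,
$$|J(s)|\le C\rho^{2n-1}(1+|s|)^ne^{-n\sigma}e^{(\sigma^2-(\operatorname{Im}s)^2)/2t}\le C\rho^{2n-1}e^{\sigma^2/2t-\sigma/2-|k|}.\tag{10}$$

Now let $\kappa=\kappa(u)$ with $u$ real. By (6), $d=|u|-\sigma\ge0$, so
$$\frac{u^2-\sigma^2}{2t}\ge\frac{d^2}{2t}\ge\frac d2-\frac t8.$$
Therefore
$$|I_k(u)|\le C\rho^{2n-1}e^{-|u|/2-|k|},\qquad\rho=1+|x^2-1|^{-1/2}.\tag{11}$$

**Proof of (1).** If $\zeta\notin\mathbb R\setminus\{0\}$, then $x=\operatorname{Re}\zeta\,\cosh u+i\operatorname{Im}\zeta\,\sinh u$ stays away from $\pm1$, so $\rho$ is bounded. If $\zeta$ is real and $0<|\zeta|<1$, then $x^2-1$ has two simple zeros and tends to infinity with $|u|$, so the bound (11) is integrable when $n=1$. In both cases $\sum_k\int|I_k|\,du<\infty$, and (1) follows from (a).

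**Proof of (2).** The image of the strip $|\operatorname{Im}s|\le\pi-\delta$ under $\cosh$ is the region
$$\Big\{X+iY:\ X\ge-\cos\delta\,\sqrt{1+Y^2/\sin^2\delta}\Big\},$$
which is stable under multiplication by $\cos\vartheta$. So $|\varphi|\le\pi-\delta$ implies $0\le\operatorname{Im}\kappa\le\pi-\delta$. On this strip, $\rho\le C$ outside the disc $|\kappa|\le1$.

The operator $D$ preserves the class of even holomorphic functions on $|s|<\pi$. Hence $J(s)$ and
$$J(s+2\pi ik)+J(s-2\pi ik)=(tD)^n\big[e^{(s+2\pi ik)^2/2t}+e^{(s-2\pi ik)^2/2t}\big]$$
are holomorphic there. By (10) on the circle $|s|=1$ and the maximum principle, they are bounded on $|s|\le1$ by $C$ and $Ce^{-k}$ respectively.

Use these bounds when $|\kappa|\le1$, and (11) otherwise. The $k$-th integrand in (2) is then at most $Ce^{-|u|/2-k}$ in absolute value, uniformly in $(\vartheta,\varphi)$. So (2) follows from (a).

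**Proof of (3).** Replacing $\zeta$ by $-\zeta$ replaces $|\varphi|$ by $\pi-|\varphi|$ and $\operatorname{Im}\kappa$ by $\pi-\operatorname{Im}\kappa$. So $|\varphi|\ge\delta$ implies $\delta\le\operatorname{Im}\kappa\le\pi$. Now $\rho\le C$ outside the disc $|\kappa-\pi i|\le1$. With $\kappa=\pi i+s$,
$$J(\kappa+2\pi ik)+J(\kappa-2\pi i(k+1))=(-tD)^n\big[e^{(s+(2k+1)\pi i)^2/2t}+e^{(s-(2k+1)\pi i)^2/2t}\big].$$
The bracket is again even in $s$, and the same argument applies. ∎

**Remark (the range of (1) is sharp).** At each point of $\pi i\mathbb Z\setminus\{0\}$, the function $De^{s^2/2t}$ has a simple pole, and each further $D$ raises the order by two. So $J$ has poles of order exactly $2n-1$ there.

If $\zeta\in\mathbb R\setminus\{0\}$, then $x(u_0)=\pm1$ for some real $u_0$. For $k\ne0$, $|I_k|$ is then comparable to $|x^2-1|^{1/2-n}$ near $u_0$. This is of order $|u-u_0|^{1/2-n}$ if $\vartheta>0$, and of order $|u|^{1-2n}$ if $\vartheta=0$. It is integrable only when $n=1$ and $\vartheta>0$.

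## 5. Proof of (c)

By definition, $V_n=(V+tD)^n1$. Since $D1=0$, this is a polynomial in $t$ of degree at most $n-1$, with constant term $V^n$. Its coefficients are even and holomorphic off $\pi i\mathbb Z\setminus\{0\}$. As $V$ has no zeros, we can write $V_n=V^n\sum_{\ell<n}W_\ell t^\ell$, with $W_0=1$ and each $W_\ell$ holomorphic on the same set.

In the variable $\xi=\cosh s$ we have $D=\partial_\xi$ and
$$L_n=\tfrac12(1-\xi^2)\partial_\xi^2-(n+\tfrac12)\xi\partial_\xi-\tfrac{n^2}2,$$
so $DL_n=L_{n+1}D$. The function $g=t^{-1/2}e^{s^2/2t}$ satisfies $\partial_tg=L_0g$. Hence $D^ng=t^{-n}gV_n$ is annihilated by $\partial_t-L_n$. By the product rule, this says
$$t\partial_tV_n+s\partial_sV_n+n(s\coth s-1)V_n=tL_nV_n.$$
Since $s(V^n)'=n(1-s\coth s)V^n$, comparing coefficients of $t^\ell$ gives
$$sW_\ell'+\ell W_\ell=V^{-n}L_n(V^nW_{\ell-1})\qquad(\ell\ge1).$$
Multiply by $s^{\ell-1}$. The left side becomes $(s^\ell W_\ell)'$, and integration from $0$ gives (c). ∎
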